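\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sym}[1]{\operatorname{Sym}\left(#1\right)}

\begin{document}

\title[Genus one partitions and permutations]{Counting genus one
partitions and permutations with parentheses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Cori and Hetyei,
conjectured by Yip, that counts genus one partitions by elements and
parts. It includes their refined count of genus one permutations by back
points. A genus one permutation is encoded by a core, taken from a table
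with four rows, and by an arbitrary set of positions for left
parentheses. This encoding gives an explicit bijection between genus one
permutations of $n$ elements with $k$ cycles and genus one partitions of
$n+1$ elements with $k+1$ parts. The closed formulas follow from one
telescoping sum, without generating functions.
\end{abstract}

\maketitle

\section*{Introduction}

The noncrossing partitions of G.\ Kreweras~\cite{Kreweras} form the
lowest level of a classification of all set partitions by genus. At this
level there is no difference between partitions and
permutations~\cite{Cori}, and both are counted by the Narayana numbers.
In positive genus the two families separate. Permutations of any genus
were counted by A.\ Goupil and G.\ Schaeffer~\cite{GS}, while much less
is known about partitions; see the survey~\cite{CZ}.

M.\ Yip~\cite[Conjecture 3.15]{Yip} conjectured that the number of genus
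one partitions of $\{1,\ldots,n\}$ with $k$ parts is
$$
\frac16\binom n2\binom{n-2}{k}\binom{n-2}{k-2},
$$
which is also the number of genus one permutations of $n-1$ elements with
$k-1$ cycles. R.\ Cori and G.\ Hetyei~\cite{CH1} proved this, together
with a refinement by back points, using canonical four-colored
noncrossing partitions. Their second proof for partitions~\cite{CH2} is
the simplest earlier one that we know, and the closest to ours. It passes
from partitions to reduced partitions and then to primitive ones, of
which there are two in genus one. Two substitution theorems for
generating functions, one involving the algebraic Narayana series, undo
these reductions, and a formula of I.\ Gessel~\cite{Gessel} gives the
coefficients. J.-B.\ Zuber~\cite{Zuber} refined this method by functional
equations that record the sizes of the parts, and A.\ Hock~\cite{Hock}
put the resulting series in a more compact form.

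Our proof rests on the observation that everything erased by the first
reduction is recorded by a \emph{freely chosen subset} of $2n$ points. A
product of two binomial coefficients then takes the place of the Narayana
series, the substitution theorems and the coefficient extraction. The
reduced objects are listed directly, and the list shows why partitions
and permutations are counted by the same numbers. We are not aware of an
earlier bijection between these two families.

The ingredients have a history. Bicolored matchings, the deletion of
short chords and the uniqueness of the outcome are
in~\cite[Sections 2 and 3]{CH2}. Matching parentheses around a circle is
a form of the cycle lemma~\cite{DM}. It was used by
V.\ Reiner~\cite{Reiner} for noncrossing partitions of type $B$, and a
two-colored version occurs in the work of T.\ Kusalik, J.\ A.\ Mingo and
R.\ Speicher~\cite{KMS} on circular half-permutations. The square and the
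hexagon that underlie our list are classical, as the commutator forms of
M.\ J.\ Wicks~\cite{Wicks} and as the genus one schemes of~\cite{CMS}. We
prove everything that we use.

Section~\ref{sec:diag} translates permutations into chord diagrams. In
Section~\ref{sec:short} we encode a diagram by its core and a set of
points, and in Section~\ref{sec:cores} we list the cores. The bijection
and the closed formulas are in Section~\ref{sec:count}, and the
generating functions of~\cite{CH1} are deduced from them in
Section~\ref{sec:gf}. Section~\ref{sec:concl} contains some final
remarks.

\section{On permutations and their diagrams}
\label{sec:diag}

\subsection{Genus and back points}
Let $\zeta_n=(1,2,\ldots,n)$, let $z(\alpha)$ be the number of cycles of
$\alpha$, and compose permutations from right to left. The \emph{genus}
$g(\alpha)$ of $\alpha\in\Sym{n}$ is defined by
$$
n+1-2g(\alpha)=z(\alpha)+z(\alpha^{-1}\zeta_n).
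$$
We call $i$ a \emph{back point} of $\alpha$ if $\alpha(i)<i$ and
$\alpha(i)$ is not the minimum of its cycle. A set partition is
identified with the permutation whose cycles are its parts, each written
in increasing order. Thus \emph{partitions} are the permutations without
back points.

We write $p_*(n,k)$ for the number of genus one permutations in $\Sym{n}$
with $k$ cycles, and $p_j(n,k)$ for the number of those having $j$ back
points. In particular $p_0(n,k)$ counts the genus one partitions. We set
$\binom ab=0$ unless $0\le b\le a$.

\subsection{Diagrams}
A \emph{diagram} consists of $2n\ge2$ points on a circle, alternately
black and white, and a perfect matching $\mu$ whose $n$ \emph{chords}
each join a black point to a white one. We write $x+1$ for the clockwise
successor of $x$. When the points are numbered $1,\ldots,2n$ clockwise,
the odd ones are black. The rule
$$
\mu(2i)=2\alpha(i)-1
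$$
is a bijection between $\Sym{n}$ and the diagrams on $1,\ldots,2n$.

The permutation $\nu(x)=\mu(x+1)$ preserves colors. Its cycles are the
black and white \emph{vertices} of the diagram. To traverse a vertex,
move clockwise from $x$ to $\nu(x)$, then to $\nu^2(x)$, and so on until
the step that ends at $x$. The number of turns made around the circle is
the number of \emph{laps} of the vertex. A fixed point of $\nu$ makes one
lap.

\begin{lemma}
\label{lem:dict}
A permutation $\alpha\in\Sym{n}$ has genus one if and only if its diagram
has $n-1$ vertices. The cycles of $\alpha$ correspond to the black
vertices, and a cycle has one back point fewer than its vertex has laps.
\end{lemma}

\begin{proof}
We have $\nu(2i-1)=2\alpha(i)-1$ and $\nu(2i)=2\alpha^{-1}\zeta_n(i)$. So
the black vertices are the cycles of $\alpha$, and the white ones are the
cycles of $\alpha^{-1}\zeta_n$. A black vertex makes one lap for each $i$
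in its cycle with $\alpha(i)\le i$. All these $i$ are back points, except
the one that is sent to the minimum of the cycle.
\end{proof}

Vertices and laps do not depend on the numbering of the points, so
Lemma~\ref{lem:dict} lets us speak of the genus and the number of back
points of any diagram.

\section{Deleting and reinserting short chords}
\label{sec:short}

A genus one diagram has at least two chords, since the diagram with one
chord has two vertices. In a diagram with at least two chords, a chord
joining $u$ to $u+1$ is \emph{short}, and $u$ is its \emph{opening end}.
The opening ends of short chords are exactly the fixed points of $\nu$.

\begin{lemma}
\label{lem:delete}
Deleting a short chord together with its ends destroys one vertex, which
has the color of the opening end. It changes neither the genus nor the
number of back points.
\end{lemma}

\begin{proof}
Let $u$ be the opening end, so that $\nu(u)=u$ and $\nu(u-1)=u+1$. After
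the deletion, $u-1$ is sent to $\mu(u+2)=\nu(u+1)$, and all other
remaining points keep their images. Hence the vertex $(u)$ disappears and
$u+1$ is skipped in its cycle. No remaining point lies between $u-1$ and
$u+1$, so this cycle makes as many laps as before. The numbers of chords
and of vertices both drop by one, which preserves the genus.
\end{proof}

\begin{definition}
A \emph{core} is a genus one diagram without short chords.
\end{definition}

Starting from a genus one diagram on $1,\ldots,2n$, delete short chords
one at a time until a core $\kappa$ is left. Call this a \emph{run}.
Number the points of $\kappa$ clockwise by $1,\ldots,2m$, starting from
its smallest black point. Let $O\subseteq\{1,\ldots,2n\}$ be the set of
opening ends of the deleted chords.

\begin{proposition}
\label{prop:code}
The pair $(\kappa,O)$ does not depend on the run. It defines a bijection
from the genus one diagrams on $1,\ldots,2n$ to the pairs formed by a
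core on $1,\ldots,2m$, for some $m\le n$, and an arbitrary subset of
$\{1,\ldots,2n\}$ of size $n-m$.
\end{proposition}

\begin{proof}
Suppose a run deletes the chord $uv$ with opening end $u$. Call the
clockwise arc from $u$ to $v$ its \emph{span}. The interior points of the
span belong to chords that were deleted earlier, while $u$ and $v$ were
still present. The spans of those chords therefore lie inside the span of
$uv$.

By induction along the given run, every other run deletes those earlier
chords. It then deletes $uv$ too, or else $uv$ would be short in its
core. So all runs delete the same chords. They also have the same opening
ends, because the span is the arc between $u$ and $v$ that avoids the
core.

Write a left parenthesis at each point of $O$ and a right parenthesis at
every other point. By the nesting of spans, $v$ is the first point after
$u$ at which the parentheses read from $u$ on are balanced. Thus $O$
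determines the deleted chords, and our map is injective.

Conversely, take any set $O$ of $n-m$ points. As long as points of $O$
remain, one of them is immediately followed by a remaining point outside
$O$, since the points outside $O$ outnumber those in $O$ by $2m$. Join
these two points by a chord, erase them, and repeat. The remaining points
alternate in color at each stage, so we may place any core $\kappa$ with
$m$ chords on the last $2m$ of them. The resulting diagram has genus one
by Lemma~\ref{lem:delete}, and the erasures form a run that yields
$(\kappa,O)$.
\end{proof}

\begin{corollary}
\label{cor:count}
Let $\kappa$ be a core with $m$ chords and $s$ black vertices. There are
$$
\binom{n}{k-s}\binom{n}{k+m-s}
$$
permutations in $\Sym{n}$ with $k$ cycles and core $\kappa$. Each has as
many back points as $\kappa$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:delete}, the number of cycles is $s$ plus the number of
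black points in $O$. So $O$ consists of any $k-s$ of the $n$ black points
and any $n-m-(k-s)$ of the $n$ white points.
\end{proof}

\section{Listing the cores}
\label{sec:cores}

Let $K\subseteq\{1,\ldots,m\}$ have two or three elements. Cut the circle
$1,\ldots,2m$ just after each point of $K\cup(K+m)$. This produces four
or six arcs, and opposite arcs have equal lengths. Let $\mu_{m,K}$ match
each arc with the opposite arc in reverse order, the first point of one
being joined to the last point of the other.

\begin{proposition}
\label{prop:cores}
The cores are the matchings $\mu_{m,K}$ in the following table, where
$h,p,q,r$ are integers with $1\le p\le q\le r\le h$. Each core occurs
once, and it has $s$ black vertices and $j$ back points.
$$
\begin{array}{c|c|l|c|c}
\text{\rm family}& m & \qquad\qquad K & s & j\\ \hline
\mathrm{I}  & 2h+2 & \{2p,\ 2q,\ 2r+2\}     & h+1 & 0\\
\mathrm{II} & 2h+3 & \{2p,\ 2q+1,\ 2r+2\}   & h+1 & 1\\
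\mathrm{III}& 2h+1 & \{2p-1,\ 2q,\ 2r+1\}   & h   & 1\\
\mathrm{IV} & 2h+2 & \{2p-1,\ 2q-1,\ 2r+1\} & h   & 2
\end{array}
$$
In particular, each family has $\binom{h+2}{3}$ members for each $h\ge1$.
\end{proposition}

\begin{proof}
A core $\mu$ with $m$ chords has $m-1$ vertices, whose lengths are at
least $2$ and add up to $2m$. So all vertices have length $2$, apart from
either one of length $4$ or two of length $3$. Let $x_1,\ldots,x_d$ be
the points of these exceptional vertices in clockwise order, where $d=4$
or $6$ and indices are taken modulo $d$. Cut the circle after each $x_i$,
and let $A_i$ be the arc ending with $x_i$.

If $x$ and $x+1$ lie in the same arc, then $x$ belongs to a vertex
$(x,y)$ of length $2$. Hence $y$ and $y+1$ also lie in a common arc, and
$\mu(x+1)=y$, $\mu(x)=y+1$. Thus $\mu$ maps each arc into an arc in
reverse order, and onto it because $\mu$ is an involution. Consequently
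\begin{equation}
\label{eq:arcs}
\nu(x_i)=x_t\quad\text{if $A_{i+1}$ is matched with $A_t$.}
\end{equation}

An arc matched with itself or with a neighbor would give a fixed point of
$\mu$ or a short chord. For $d=4$ this leaves only the opposite arc. For
$d=6$, suppose that two arcs which are not opposite are matched, say
$A_1$ and $A_3$. The other pairs are then $A_2,A_5$ and $A_4,A_6$. By
\eqref{eq:arcs}, $(x_3,x_6)$ is a vertex of length $2$, a contradiction.
So opposite arcs are matched, and $\mu=\mu_{m,K}$, where $K$ consists of
the $x_i$ in $\{1,\ldots,m\}$.

Conversely, $\mu_{m,K}$ has no short chord. The last points
$x_1,\ldots,x_d$ of its arcs satisfy \eqref{eq:arcs}, which now reads
\begin{equation}
\label{eq:back}
\nu(x_i)=x_{i-1}\quad\text{if $d=4$},\qquad
\nu(x_i)=x_{i-2}\quad\text{if $d=6$},
\end{equation}
and all other points lie in cycles of $\nu$ of length $2$. Hence $\nu$
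has $m-1$ cycles and determines $K$.

It remains to see when $\mu_{m,K}$ respects the colors. The two ends of
any chord leaving the arc $\{a+1,\ldots,b\}$ add up to $a+b+m+1$ modulo
$2m$. So the condition is that every arc has length congruent to $m$
modulo $2$. For even $m$, this says that the elements of $K$ are all even
or all odd. These are families I and IV, the case $|K|=2$ corresponding
to $p=q$. For odd $m$, it says that $|K|=3$ and that the elements of $K$
alternate in parity. These are families II and III.

Finally, by \eqref{eq:back}, an exceptional vertex of length $\ell$ makes
$\ell-1$ laps, and so does a vertex of length $\ell=2$. Thus $j$ is the
sum of $\ell-2$ over the black vertices, which is $m-2s$. The exceptional
vertices are white in family I, black in family IV, and one of each color
in families II and III. This gives the column $j$, and then the column
$s=(m-j)/2$.
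\end{proof}

\section{Counting the permutations and partitions of genus one}
\label{sec:count}

We can now prove Yip's conjecture, in the refined form obtained by Cori
and Hetyei.

\begin{theorem}
\label{thm:main}
A genus one permutation has at most two back points. For $n\ge2$ and
$k\ge1$ we have $p_*(n,k)=p_0(n+1,k+1)$ and
\begin{align*}
p_0(n,k)&=\frac16\binom n2\binom{n-2}{k}\binom{n-2}{k-2},\\
p_1(n,k)&=\frac13\binom n2\binom{n-2}{k}\binom{n-2}{k-1},\\
p_2(n,k)&=\frac16\binom n2\binom{n-2}{k+1}\binom{n-2}{k-1},\\
p_*(n,k)&=\frac16\binom{n+1}2\binom{n-1}{k+1}\binom{n-1}{k-1}.
\end{align*}
\end{theorem}

We begin with the equality $p_*(n,k)=p_0(n+1,k+1)$, which needs no
computation. By Propositions~\ref{prop:code} and~\ref{prop:cores}, a
genus one permutation $\alpha\in\Sym{n}$ is specified by a family, a
quadruple $(h,p,q,r)$ and a set $O$ of $n-m$ points. Partitions
correspond to family I. Put
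$$
X=\{2n+1\},\qquad \{2n+1,2n+2\},\qquad \emptyset,\qquad \{2n+2\}
$$
for the families I, II, III, IV respectively. Let $\Psi(\alpha)$ be the
partition of $\{1,\ldots,n+1\}$ specified by family I, the same
quadruple, and the set $O\cup X$.

\begin{proposition}
\label{prop:bij}
The map $\Psi$ is a bijection from the genus one permutations of $n$
elements with $k$ cycles to the genus one partitions of $n+1$ elements
with $k+1$ parts.
\end{proposition}

\begin{proof}
In each row of the table, $X$ has $m-2h-1$ points, of which $s-h$ are
black. So $O\cup X$ has $(n+1)-(2h+2)$ points, as family I requires, and
$\Psi(\alpha)$ has $(h+1)+(k-s)+(s-h)=k+1$ parts. Conversely, given a
partition with set $O'$, the intersection $X=O'\cap\{2n+1,2n+2\}$
determines the family, and $O=O'\setminus X$ then has the required size
$n-m$.
\end{proof}

\begin{example}
The permutation $\alpha=(1,4,3,8)(2,7)(5)(6)$, taken from~\cite{CH1}, has
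$O=\{9,11,16\}$ and core $\mu_{5,\{3,4,5\}}$. This core is in family III
with $h=p=q=r=2$, so $X=\emptyset$. The core of family I with the same
quadruple is $\mu_{6,\{4,6\}}$. Combining it with $O$ on $18$ points
gives $\Psi(\alpha)=(1,7)(2,4)(3,8,9)(5)(6)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound on back points is read from the table. Apply
Corollary~\ref{cor:count} to family I, where $s=h+1$, and to family IV,
where $s=h$. We get
\begin{equation}
\label{eq:sum}
p_0(n,k)=\sum_{s\ge1}\binom{s+1}{3}\binom{n}{k-s}\binom{n}{k+s}
\end{equation}
and
$$
p_2(n,k)=\sum_{s\ge1}\binom{s+2}{3}\binom{n}{k-s}\binom{n}{k+s+2}
=p_0(n,k+1).
$$
To evaluate \eqref{eq:sum} we use the identity
$$
(b-a)\binom na\binom nb
=n\left[\binom{n-1}{a}\binom{n-1}{b-1}
-\binom{n-1}{a-1}\binom{n-1}{b}\right],
$$
which follows from $n\binom{n-1}{a}=(n-a)\binom na$ and
$n\binom{n-1}{a-1}=a\binom na$. With
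$$
B_s=\binom{n-1}{k-s-1}\binom{n-1}{k+s}\quad\text{and}\quad
E_s=\binom{n-2}{k-s-1}\binom{n-2}{k+s-1},
$$
it gives
$$
2s\binom{n}{k-s}\binom{n}{k+s}=n(B_{s-1}-B_s),\qquad
(2s+1)B_s=(n-1)(E_s-E_{s+1}).
$$
Since $\binom{s+1}{3}=2s(s^2-1)/12$, we obtain
$$
p_0(n,k)=\frac n{12}\sum_{s\ge1}(s^2-1)(B_{s-1}-B_s)
=\frac n{12}\sum_{s\ge1}(2s+1)B_s=\frac{n(n-1)}{12}\,E_1 .
$$
This is the formula for $p_0$. Those for $p_2$ and $p_*$ are its shifts,
the latter by Proposition~\ref{prop:bij}.

For $p_1$, put $l=n-1-k$. The expressions stated for $p_0$, $p_1$ and
$p_2$ are equal to $p_*(n,k)/(n^2-1)$ multiplied by $k^2-1$, by
$2(k+1)(l+1)$ and by $l^2-1$, respectively. These three factors add up to
$n^2-1$, so the expression stated for $p_1$ equals $p_*-p_0-p_2$.
\end{proof}

\section{Recovering the generating functions}
\label{sec:gf}

The results of~\cite{CH1} are also stated in terms of the series
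$P_j(x,y)=\sum_{n,k}p_j(n,k)x^ny^k$, where $j\in\{0,1,2,*\}$. This form
follows from the binomial series.

\begin{theorem}
Let $\Delta=1-2(1+y)x+(1-y)^2x^2$. Then
$$
P_0=\frac{x^4y^2}{\Delta^{5/2}},\qquad
P_1=\frac{x^3y(1-x-xy)}{\Delta^{5/2}},\qquad
P_2=\frac{x^4y}{\Delta^{5/2}},\qquad
P_*=\frac{x^3y}{\Delta^{5/2}}.
$$
\end{theorem}

\begin{proof}
We have $\Delta=(1-(1+y)x)^2-4x^2y$, and therefore
$$
\Delta^{-5/2}=\sum_{r\ge0}\frac{(2r+4)!}{12\,r!\,(r+2)!}\,
\frac{x^{2r}y^r}{(1-(1+y)x)^{2r+5}}.
$$
For $n\ge4$ the coefficient of $x^{n-4}$ in this series is
$$
\frac1{12}\sum_{0\le 2r\le n-4}
\frac{n!\;y^r(1+y)^{n-4-2r}}{r!\,(r+2)!\,(n-4-2r)!}
=\frac{n(n-1)}{12}\,[t^2]\Bigl(t+\frac yt+1+y\Bigr)^{n-2}.
$$
As $t+y/t+1+y=(1+t)(1+y/t)$, the right-hand side equals
$$
\frac{n(n-1)}{12}\sum_{k\ge2}\binom{n-2}{k}\binom{n-2}{k-2}y^{k-2}.
$$
By Theorem~\ref{thm:main}, this proves the formula for $P_0$. The others
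follow from $P_2=P_0/y$, $P_*=P_0/(xy)$ and $P_1=P_*-P_0-P_2$.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

The encoding also explains the symmetry $p_0(n,k)=p_0(n,n-k)$ found by
Yip~\cite{Yip}. A genus one partition with $k$ parts has $k-s$ black and
$n-k-s$ white points in $O$. Keeping its core and applying the
transpositions $(2i-1,2i)$ to $O$ exchanges these two numbers, and so
produces a partition with $n-k$ parts.

Section~\ref{sec:short} holds without change in every positive genus.
Corollary~\ref{cor:count} may thus be viewed as a bijective,
coefficientwise version of the theorem of~\cite[Section 4]{CH2} that
passes from reduced permutations to all permutations. The step that is
special to genus one is the list of cores. In genus two the corresponding
classification of partitions is far larger, and it was carried out
in~\cite{CH2} with the help of a computer.

\end{document}
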